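\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{questionx}[theoremx]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf On the self-similarity of\\ hereditarily just infinite pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every prime $p$ we exhibit a hereditarily just infinite pro-$p$ group that is not
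linear and admits a faithful self-similar action on the $p$-ary rooted tree.
The group is a Sylow subgroup of $\Aut(\F_p[[x,y]])$. It is finitely generated, it contains
every countably based pro-$p$ group, and its self-similarity comes from blowing up the origin.
With more variables we obtain infinitely many commensurability classes of nonlinear
self-similar hereditarily just infinite pro-$p$ groups.
In contrast, for $p\ges5$ no open subgroup of the Nottingham group is self-similar.
We also prove that a compact open subgroup of an absolutely almost simple simply connected
group over a local field of characteristic $p$ is self-similar exactly when the algebraic
group is isotropic. In particular, no open subgroup of $SL_1(D)$ is self-similar in
positive characteristic.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. An infinite profinite group is just infinite if its nontrivial closed
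normal subgroups are open, and it is hereditarily just infinite if all its open subgroups
are just infinite. Every infinite finitely generated pro-$p$ group has a just infinite
quotient. By the work of Wilson and Grigorchuk \cite{Wil,Gri00}, a just infinite pro-$p$ group
is either a branch group or virtually a direct power of a hereditarily just infinite group.
There are two classical sources of groups of the latter kind. One consists of $\Z_p$ and the
compact open subgroups of simple algebraic groups over local fields, taken modulo the center.
The other consists of groups of automorphisms of power series rings over finite fields:
the Nottingham group and its analogues of Cartan type; see \cite{Sha}.
This paper asks which of these groups act self-similarly on rooted trees.

A group $G$ is called self-similar of index $k$ if it has a faithful self-similar action
on the rooted $k$-ary tree which is transitive on the first level, and it is called
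self-similar if this holds for some $k$. We will work with an equivalent algebraic condition.
A virtual endomorphism of index $k$ is a homomorphism $\varphi:H\to G$ defined on a subgroup
of index $k$ in $G$. A subgroup $N$ is $\varphi$-invariant if $N\subseteq H$ and
$\varphi(N)\subseteq N$, and $\varphi$ is simple if the trivial group is the only
$\varphi$-invariant normal subgroup of $G$. Then $G$ is self-similar of index $k$ precisely
when it has a simple virtual endomorphism of index $k$;
see \cite{Nek} and \cite[Proposition 1.3]{NS19}.

Noseda and Snopce \cite{NS19} raised the problem of describing the pro-$p$ groups that are
self-similar of index $p$, and they studied it for $p$-adic analytic groups
\cite{NS19,NS22,NS23}. Branch groups supply many examples, such as the closures of the
Grigorchuk and Gupta--Sidki groups. On the hereditarily just infinite side, it is shown in
\cite{NS23} that open subgroups of the norm one group $SL_1(D)$ of a noncommutative central
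division $\Q_p$-algebra are never self-similar. Weiss Behar and Zalaznik \cite{WZ} went on to
prove that a compact open subgroup of an absolutely almost simple simply connected group over
a $p$-adic field is self-similar if and only if the algebraic group is isotropic.
In these results self-similarity comes from an unbounded automorphism of an ambient algebraic
group. As far as we know, all self-similar hereditarily just infinite pro-$p$ groups in the
literature are linear over a local field.

\medskip

Our main result shows that there are others, that they exist already in the smallest possible
index, and that there is no restriction on their subgroups.
It is proved in Section \ref{sAB}.

\begin{theoremx}\label{tA}
Let $p$ be a prime, and let $G$ be a Sylow pro-$p$ subgroup of $\Aut(\F_p[[x,y]])$.
Then the following holds.
\begin{enumerate}
\item $G$ is finitely generated and hereditarily just infinite.
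\item $G$ is self-similar of index $p$.
\item Every countably based pro-$p$ group is isomorphic to a closed subgroup of $G$.
\item $G$ is not linear over any field, nor over any commutative profinite ring.
\end{enumerate}
\end{theoremx}

\noindent
Here linearity over a profinite ring refers to continuous representations.
The simple virtual endomorphism is explicit. The automorphisms that fix a suitable tangent
direction form a subgroup of index $p$. They lift to the blow-up of the origin, where they fix
a point, and the completed local ring at that point is again $\F_p[[x,y]]$.
Unlike those in \cite{WZ}, this virtual endomorphism does not have open image.

\medskip

For $d\ges1$, let $A_d=\Aut(\F_p[[x_1,\dots,x_d]])$, and let $\m=(x_1,\dots,x_d)$.
For $n\ges1$, let $A_d^n$ be the group of automorphisms that are trivial modulo $\m^{n+1}$.
These are open normal pro-$p$ subgroups of the profinite group $A_d$, and they form a base of
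neighborhoods of the identity. The group $A_1^1$ is the Nottingham group.
The next theorem is also proved in Section \ref{sAB}.

\begin{theoremx}\label{tB}
Let $p$ be a prime and $d\ges2$. Then the following holds.
\begin{enumerate}
\item Every open subgroup of $A_d$ is finitely generated, hereditarily just infinite,
and self-similar, and it has properties (3) and (4) of Theorem \ref{tA}.
\item For all $n\ges1$, the group $A_d^n$ is self-similar of index $p^{d-1}$.
\item If $d'\ges2$ and $d'\neq d$ then no open subgroup of $A_d$ is isomorphic to an open
subgroup of $A_{d'}$.
\end{enumerate}
\end{theoremx}

\noindent
The groups $A_d^1$ are among the pro-$p$ groups of Cartan type considered by Shalev \cite{Sha}.
We do not claim that their just infiniteness is new; we prove the hereditary version in full
because we know of no reference that covers all primes.
The closest precedent for our action is due to Genevois, Lonjou, and Urech \cite{GLU},
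who used the tree of infinitely near rational points to embed the plane Cremona group of a
finite field into a Neretin group. The statements on subgroups and on linearity are deduced from
theorems of Camina \cite{Cam} and Jaikin-Zapirain \cite{JZ}.

\medskip

The Nottingham group also contains many non-open copies of itself, so its commensurator alone
does not decide whether it is self-similar. In Section \ref{sCD} we show that these copies
never give a simple virtual endomorphism. Combined with Ershov's computation of the
commensurator \cite{Ers}, this shows that two variables are needed in Theorem \ref{tB}.

\begin{theoremx}\label{tC}
Assume $p\ges5$, and let $G$ be an open subgroup of $A_d$, where $d\ges1$.
Then $G$ is self-similar if and only if $d\ges2$.
In particular, no open subgroup of the Nottingham group is self-similar.
\end{theoremx}

Non-open self-embeddings also occur for algebraic groups over $\F_q((t))$, and the arguments of
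\cite{NS23,WZ} do not account for them. The following theorem, proved in Section \ref{sCD} by
means of results of Pink \cite{Pin}, extends the main theorem of \cite{WZ} to positive
characteristic.

\begin{theoremx}\label{tD}
Let $K$ be a local field of characteristic $p$, let $\mathbf{G}$ be an absolutely almost simple
simply connected $K$-group, and let $G$ be a compact open subgroup of $\mathbf{G}(K)$.
Then $G$ is self-similar if and only if $\mathbf{G}$ is $K$-isotropic.
In particular, if $D$ is a finite dimensional noncommutative central division $K$-algebra
then no open subgroup of $SL_1(D)$ is self-similar.
\end{theoremx}

These results do not classify all self-similar hereditarily just infinite pro-$p$ groups,
and we leave the Nottingham group undecided for $p=2,3$. We end with two questions.
The first is related to the search for nonlinear compactly generated simple groups
that are locally hereditarily just infinite; see \cite{CRW}.

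\begin{questionx}
Is there a nonlinear hereditarily just infinite pro-$p$ group that has a simple virtual
endomorphism with open image?
\end{questionx}

\begin{questionx}
Are there only countably many self-similar hereditarily just infinite pro-$p$ groups,
up to isomorphism?
\end{questionx}

\noindent
\textbf{Notation.}
Generation of profinite groups is meant topologically, and $G^{(i)}$ is the $i$-th term of the
closed derived series, with $G^{(0)}=G$. Group commutators are $[g,h]=ghg^{-1}h^{-1}$.
For additive subgroups $U,V$ of a Lie ring, $[U,V]$ is the additive group generated by the
brackets. If $S$ is a commutative ring of characteristic $p$ then $S^p$ is its subring of
$p$-th powers. By a theorem of Serre \cite[Theorem 1.17]{DDMS}, subgroups of finite index in a
finitely generated virtually pro-$p$ group are open. Hence homomorphisms from such a group to a
profinite group are continuous; we use this without further comment.

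%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{tA} and Theorem \ref{tB}}\label{sAB}

The two theorems rest on Theorem \ref{tnormal} and Theorem \ref{tblow} below.
Sections \ref{sfields} and \ref{sideals} contain preparatory lemmas.
Theorem \ref{tnormal} is proved in Section \ref{snormal}, and Theorem \ref{tblow}
in Section \ref{sblow}. The pieces are put together in Section \ref{sproofs}.

We write $R=\F_p[[x_1,\dots,x_d]]$, $A=A_d$, and $A^n=A_d^n$. An element of $A$ is determined by
the images of $x_1,\dots,x_d$, and these may be any elements of $\m$ that give a basis of
$\m/\m^2$. Let $P$ be the group of those $g\in A$ for which
\[
g(x_1)\equiv x_1,\qquad g(x_j)\equiv x_j+c_jx_1\quad(2\les j\les d)\qquad\pmod{\m^2}
\]
with $c_j\in\F_p$. Since $A/A^1\simeq GL_d(\F_p)$, for $d=2$ the group $P$ is a Sylow
pro-$p$ subgroup of $A$.

\begin{theorem}\label{tnormal}
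Assume that $d\ges2$. Every nontrivial closed subgroup of $A$ that is normalized by an open
subgroup of $A$ is open.
\end{theorem}

\begin{theorem}\label{tblow}
Assume that $d\ges2$, and let $G$ be $P$ or one of the groups $A^n$, $n\ges1$.
Then $G$ has a simple virtual endomorphism of index $p^{d-1}$ which is injective and whose
image is not open.
\end{theorem}

\subsection{Lemmas on vector fields}\label{sfields}

Let $W=\bigoplus_i R\,\partial_i$ be the Lie ring of derivations of $R$, where
$\partial_i=\partial/\partial x_i$, and put $W_n=\m^{n+1}W$ for $n\ges0$.
We give the monomial field $x^\alpha\partial_j$ the degree $|\alpha|-1$. Degrees add under the
bracket, so $[W_a,W_b]\subseteq W_{a+b}$. The leading term of a nonzero element of $W$ is its
nonzero homogeneous component of lowest degree. The bracket is bilinear over $R^p$, and $W$ is a
free $R^p$-module of rank $dp^d$. The group $A$ acts on $W$ by $g\cdot Y=gYg^{-1}$, and
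\[
g\cdot(fY)=g(f)\,(g\cdot Y)\qquad(f\in R).
\]
For $g\in A^1$ we define
\[
\delta(g)=\sum_{i=1}^d\,(g(x_i)-x_i)\,\partial_i .
\]
For each $n\ges1$, the map $\delta$ is a bijection from $A^n$ to $W_n$.
Moreover, $\delta(g)\equiv\delta(h)$ modulo $W_n$ if and only if $gA^n=hA^n$.

\begin{lemma}\label{lcalc}
Let $d\ges1$ and $a,b,n\ges1$. Then the following holds.
\begin{enumerate}
\item\label{c1} If $g,h\in A^n$ then $\delta(gh)\equiv\delta(g)+\delta(h)$ modulo $W_{2n}$.
\item\label{c2} If $g\in A$ and $h\in A^n$ then $\delta(ghg^{-1})\equiv g\cdot\delta(h)$
modulo $W_{2n}$.
\item\label{c3} If $g\in A^a$ and $Y\in W_b$ then $g\cdot Y-Y\equiv[\delta(g),Y]$
modulo $W_{2a+b}$.
\item\label{c4} If $g\in A^a$ and $h\in A^b$ then $[g,h]\in A^{a+b}$ and
$\delta([g,h])\equiv[\delta(g),\delta(h)]$ modulo $W_{a+b+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $O(n)$ for an additive operator on $R$ that maps $\m^s$ into $\m^{s+n}$ for all $s\ges0$.
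Elements of $W_n$ are $O(n)$, and elements of $A$ are $O(0)$.
For $g\in A^n$, expanding the image of a monomial gives
\[
g=1+\delta(g)+O(2n),\qquad\text{and hence}\qquad g^{-1}=1-\delta(g)+O(2n).
\]
Items (\ref{c1})--(\ref{c3}) follow by multiplying out and evaluating at the $x_i$.
For (\ref{c4}), we have
\[
gh-hg=(g-1)(h-1)-(h-1)(g-1)=[\delta(g),\delta(h)]+O(a+b+1),
\]
while $[g,h]-1=(gh-hg)g^{-1}h^{-1}$ and $g^{-1}h^{-1}=1+O(1)$.
\end{proof}

\begin{corollary}\label{ccent}
For all $m\ges1$, the centralizer of $A^m$ in $A$ is trivial.
\end{corollary}

\begin{proof}
Let $g$ centralize $A^m$, and let $n\ges m$. By Lemma \ref{lcalc}(\ref{c2}), $g$ acts trivially
on $W_n/W_{2n}$. Applying this to $Y=x_1^{n+1}\partial_1$ and to $x_iY$, we find
$(g(x_i)-x_i)Y\in W_{2n}$, that is, $g(x_i)-x_i\in\m^n$. As $n$ is arbitrarily large, $g=1$.
\end{proof}

For the rest of Section \ref{sAB} we assume that $d\ges2$, and we put
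\[
c=(d+2)p.
\]
Let $x^\alpha$ be a monomial with all exponents less than $p$. Then
\begin{align}
[\partial_i,\;x_ix^\alpha\partial_j]&=(\alpha_i+1)\,x^\alpha\partial_j\neq0
&&\text{if }\alpha_i\neq p-1,\label{e1}\\
[x_i\partial_i,\;x^\alpha\partial_j]&=-x^\alpha\partial_j
&&\text{if }\alpha_i=p-1\text{ and }i\neq j.\label{e2}
\end{align}
Since $d\ges2$, for any given $\alpha$ and $j$ at least one of these formulas applies.

\begin{lemma}\label{lbracket}
Let $a,b\ges0$ and $l\ges a+b+c$. Every monomial field of degree $l$ is a scalar multiple of
$[X,Y]$ for some monomial fields $X\in W_a$ and $Y\in W_b$.
In particular, $W_l\subseteq[W_a,W_b]+W_{l+1}$.
\end{lemma}

\begin{proof}
Write the field as $w^px^\alpha\partial_j$, where $w$ is a monomial and all $\alpha_i<p$.
Then $p\deg w\ges l+1-d(p-1)>a+b+2p$. Hence $w=uv$ for monomials $u,v$ with $p\deg u>a$ and
$p\deg v>b$. By \eqref{e1} and \eqref{e2}, $x^\alpha\partial_j$ is a scalar multiple of
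$[X_0,Y_0]$ for some monomial fields $X_0,Y_0$. Take $X=u^pX_0$ and $Y=v^pY_0$.
\end{proof}

\begin{corollary}\label{cder}
For all $n\ges1$ we have $A^{2n+c}\subseteq(A^n)^{(1)}\subseteq A^{2n}$.
\end{corollary}

\begin{proof}
The second inclusion is part of Lemma \ref{lcalc}(\ref{c4}). Let $l\ges2n+c$.
The map $\delta$ induces an isomorphism $A^l/A^{l+1}\simeq W_l/W_{l+1}$.
By Lemma \ref{lbracket} and Lemma \ref{lcalc}(\ref{c4}), this quotient is generated by
commutators of elements of $A^n$. Thus $A^l\subseteq(A^n)^{(1)}A^{l+1}$ for all such $l$,
and the first inclusion follows because $(A^n)^{(1)}$ is closed.
\end{proof}

The next lemma goes back to Jacobson \cite{Jac}. We include the short proof.

\begin{lemma}\label{lsimple}
Let $L=\F_p(x_1,\dots,x_d)$. Then $\Der(L)=\bigoplus_iL\,\partial_i$ is a simple Lie algebra
over $L^p$.
\end{lemma}

\begin{proof}
The fields $x^\alpha\partial_j$ with all $\alpha_i<p$ form a basis over $L^p$.
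Let $V$ be a nonzero ideal. The operators $\mathrm{ad}(\partial_i)$ commute and are nilpotent,
so they all annihilate some nonzero $X=\sum f_i\partial_i\in V$. Then all $f_i$ lie in $L^p$.
Choose $i$ with $f_i\neq0$. Since $[X,x_i\partial_j]=f_i\partial_j$, every $\partial_j$ lies in
$V$. By \eqref{e1}, $V$ contains all basis elements with $\alpha\neq(p-1,\dots,p-1)$.
These include the fields $x_i\partial_i$, so \eqref{e2} gives the remaining ones.
\end{proof}

\subsection{Lemmas on invariant ideals and modules}\label{sideals}

\begin{lemma}\label{lideal}
Let $m\ges1$. Every nonzero ideal $J$ of $R$ that is invariant under $A^m$ contains a power
of $\m$.
\end{lemma}

\begin{proof}
Assume not. Then $J$ is contained in a prime ideal $\mathfrak{q}\neq\m$, and $S=R/\mathfrak{q}$
is a complete local domain whose maximal ideal $\mathfrak{n}$ is nonzero.

We claim that a series $\Phi\in S[[T_1,\dots,T_d]]$ that vanishes at all $d$-tuples of elements
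of $\mathfrak{n}^{m+1}$ is zero. By induction it suffices to treat one variable.
If $\Phi=T^r\Psi$ with $\Psi(0)\neq0$, choose $s>m$ such that $\Psi(0)\notin\mathfrak{n}^s$.
Then $\Phi(u)\neq0$ for every nonzero $u\in\mathfrak{n}^s$. This proves the claim.

Now let $f\in J$, and put $\Phi=f(\bar x_1+T_1,\dots,\bar x_d+T_d)$, where the bar denotes
reduction modulo $\mathfrak{q}$. For any $u_1,\dots,u_d\in\m^{m+1}$, the substitution
$x_i\mapsto x_i+u_i$ belongs to $A^m$, so it maps $f$ into $\mathfrak{q}$.
By the claim, $\Phi=0$. Reducing its coefficients modulo $\mathfrak{n}$ gives $f=0$.
Thus $J=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lmodule}
Let $m\ges1$, and let $N$ be a nontrivial normal subgroup of $A^m$.
Let $M$ be the $R^p$-submodule of $W$ generated by the elements $g\cdot Y-Y$ with $g\in N$ and
$Y\in W$. Then $\m^qW\subseteq M$ for some power $q$ of $p$.
\end{lemma}

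\begin{proof}
Let $\mathcal{X}$ be the set of leading terms of the fields $\delta(g)$ with $1\neq g\in N$,
and let $\mathcal{Y}$ be the set of monomial fields of degree at least $m$.
We regard both as subsets of $\Der(L)$, and we observe that $\mathcal{Y}$ spans $\Der(L)$ over
$L^p$. If $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$ then $[X,Y]$ is zero or belongs to
$\mathcal{X}$, by Lemma \ref{lcalc}(\ref{c4}). So the $L^p$-span of $\mathcal{X}$ is a nonzero
ideal, and it equals $\Der(L)$ by Lemma \ref{lsimple}. Since $\Der(L)$ is perfect, it is also
spanned by the brackets $[X,Y]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$.

If $X$ is the leading term of $\delta(g)$ and $[X,Y]\neq0$ then $[X,Y]$ is the leading term of
$g\cdot Y-Y$, by Lemma \ref{lcalc}(\ref{c3}). Hence $M$ contains $dp^d$ elements whose leading
terms are linearly independent over $L^p$. These elements are linearly independent over $R^p$,
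as one sees by taking the terms of lowest degree in a relation. Therefore $W/M$ is a finitely
generated torsion $R^p$-module, and
\[
J=\{f\in R:\ f^pW\subseteq M\}
\]
is a nonzero ideal of $R$. Since $A^m$ normalizes $N$, it preserves $M$, and hence $J$.
By Lemma \ref{lideal}, there is an $r$ such that $x_i^{pr}W\subseteq M$ for all $i$.
Any power $q\ges dpr$ of $p$ has the required property.
\end{proof}

\subsection{Normal subgroups}\label{snormal}

Leading terms alone cannot prove Theorem \ref{tnormal}: if $f$ is a nonconstant homogeneous
polynomial, the multiples of $f^p$ form an ideal of infinite codimension in the graded Lie
algebra of $A^1$. Lemma \ref{lmodule} removes this obstruction, but only after taking
$R^p$-linear combinations, which are not available in a group.
The idea is to take one more commutator, and to move the coefficients to its other entry by
the identity $[fX,Y]=[X,fY]$ for $f\in R^p$.

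\begin{proof}[Proof of Theorem \ref{tnormal}]
Let $N\neq1$ be closed and normalized by $A^m$. We may assume that $m\ges d+1$.
Since $[N,A^m]\subseteq N\cap A^m$, Corollary \ref{ccent} shows that $N\cap A^m\neq1$.
So we may also assume that $N\subseteq A^m$. Let $M$ and $q$ be as in Lemma \ref{lmodule}.

For $l\ges m$, define
\[
N_l=\delta(N\cap A^l)+W_{2l}.
\]
By Lemma \ref{lcalc}(\ref{c1}), this is an additive subgroup of $W_l$. We have
\begin{equation}\label{eN}
g\cdot Y-Y\in N_l\qquad\text{for all }g\in N\text{ and }Y\in W_l.
\end{equation}
Indeed, write $Y=\delta(h)$ with $h\in A^l$. Then $[g,h]\in N\cap A^l$, and
$\delta([g,h])\equiv g\cdot Y-Y$ modulo $W_{2l}$ by Lemma \ref{lcalc}(\ref{c1}) and (\ref{c2}).

Fix an integer $s$ so large that $n:=qs-1$ satisfies $n\ges m$ and $n>qd+c$.
Let $\widetilde N$ be the $R^p$-submodule of $W$ generated by $N_n$.
The rest of the proof has two steps.

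\medskip\noindent
\emph{Step 1: $W_{n+qd}\subseteq\widetilde N$.}
Let $t\ges s$, and let $f$ be a monomial of degree $t$. For $g\in N$ and $Y\in W$ we have
$f^qY\in W_n$ and
\[
g\cdot(f^qY)-f^qY=f^q\,(g\cdot Y-Y)+(g(f)-f)^q\,(g\cdot Y).
\]
The left-hand side lies in $N_n$ by \eqref{eN}. Also, $g(f)-f\in\m^{t+m}\subseteq\m^{t+d+1}$.
Taking $R^p$-linear combinations, we obtain
\[
f^q\m^qW\subseteq f^qM\subseteq\widetilde N+\m^{q(t+d+1)}W.
\]
A monomial $x^\alpha$ of degree $q(t+d)$ satisfies $\sum_i\lfloor\alpha_i/q\rfloor\ges t$.
It is therefore divisible by $f^q$ for some monomial $f$ of degree $t$, and the quotient has
degree $qd\ges q$. It follows that
\[
\m^{q(t+d)}W\subseteq\widetilde N+\m^{q(t+1+d)}W\qquad\text{for all }t\ges s.
\]
Since $\widetilde N$ contains $W_{2n}$, finitely many applications of this inclusion give
$W_{n+qd}=\m^{q(s+d)}W\subseteq\widetilde N$.

\medskip\noindent
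\emph{Step 2: $N$ is open.}
Let $l\ges m$. For $g\in N\cap A^n$ and $Y\in W_l$, Lemma \ref{lcalc}(\ref{c3}) and \eqref{eN}
give $[\delta(g),Y]\in N_l+W_{l+2n}$. Since $[W_{2n},W_l]\subseteq W_{l+2n}$, we get
$[N_n,W_l]\subseteq N_l+W_{l+2n}$. As the bracket is $R^p$-bilinear and $W_l$ is an
$R^p$-module, we have $[\widetilde N,W_l]=[N_n,W_l]$. By Step 1,
\[
[W_{n+qd},W_l]\subseteq N_l+W_{l+2n}.
\]
Put $e=n+qd+c$, so that $m\les e<2n$. For $l>e$, both $W_{2l}$ and $W_{l+2n}$ are contained in
$W_{l+e+1}$. Hence Lemma \ref{lbracket} yields
\[
W_{l+e}\subseteq[W_{n+qd},W_l]+W_{l+e+1}\subseteq\delta(N\cap A^l)+W_{l+e+1}.
\]
This means that $A^j\subseteq NA^{j+1}$ for all $j>2e$.
Since $N$ is closed, it contains $A^{2e+1}$.
\end{proof}

\subsection{Blowing up the origin}\label{sblow}

We write $x=x_1$. Let $\beta:R\to R$ be the continuous ring homomorphism given by
\[
\beta(x)=x,\qquad\beta(x_j)=xx_j\quad(2\les j\les d).
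\]
It is injective, because it maps distinct monomials to distinct monomials.
If $f\in\m^r$ then $\beta(f)=x^rf'$, where $f'\in R$ and the constant term of $f'$ is the
coefficient of $x^r$ in $f$.

\begin{proof}[Proof of Theorem \ref{tblow}]
When $G=P$ we put $n=0$. In all cases, consider the map $G\to\F_p^{d-1}$ that sends $g$ to the
coefficients of $x^{n+1}$ in $g(x_2),\dots,g(x_d)$. It is a surjective homomorphism: for $n=0$
this is seen from the linear parts, and for $n\ges1$ from Lemma \ref{lcalc}(\ref{c1}).
Let $H$ be its kernel, an open subgroup of index $p^{d-1}$.

Put $r=\max(n,1)$, so that $H\subseteq A^r$. For $g\in H$ there are $a,b_j\in R$ such that
\[
\beta(g(x))=x(1+x^ra),\qquad\beta(g(x_j))=x(x_j+x^rb_j)\quad(2\les j\les d).
\]
We define $\varphi(g)\in A$ by
\begin{equation}\label{ephi}
\varphi(g)(x)=x+x^{r+1}a,\qquad
\varphi(g)(x_j)=\frac{\beta(g(x_j))}{\beta(g(x))}=x_j+x^r\,\frac{b_j-x_ja}{1+x^ra}.
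\end{equation}
If $n=0$, these formulas show that $\varphi(g)\in P$. If $n\ges1$ then each $b_j$ has zero
constant term, by the definition of $H$, so $\varphi(g)\in A^n$. Thus $\varphi$ maps $H$ to $G$.

By construction,
\[
\varphi(g)\circ\beta=\beta\circ g.
\]
This equation determines the automorphism $\varphi(g)$, since it prescribes the images of $x$
and $xx_j$ in the domain $R$. It follows that $\varphi$ is a homomorphism, and it is injective
because $\beta$ is. It is continuous, since \eqref{ephi} gives
$\varphi(A^{l+1})\subseteq A^{l}$ for $l\ges r$.
Every $\varphi(g)$ preserves the ideal $(x)$. For $l\ges2$, the automorphism that sends $x$ to
$x+x_2^l$ and fixes the other variables does not, so the image of $\varphi$ is not open.

It remains to prove that $\varphi$ is simple. Assume that $N\neq1$ is a $\varphi$-invariant
normal subgroup of $G$. Its closure has the same properties, so we may assume that $N$ is
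closed. By Theorem \ref{tnormal}, $N$ is open. For $l\ges n+1$, let $\tau_l\in G$ be the
automorphism that sends $x_2$ to $x_2+x^l$ and fixes the other variables.
Then $\tau_l\in N$ for large $l$. For $l\ges n+2$ we have $\tau_l\in H$ and
$\varphi(\tau_l)=\tau_{l-1}$. Hence $\tau_{n+1}\in N$.
This is a contradiction, since $\tau_{n+1}\notin H$.
\end{proof}

\begin{remark}
For $d=2$ and $y=x_2$, the action of $P$ on the $p$-ary tree has a simple description.
The group permutes the smooth formal curves $y=f(x)$ with $f\in x\F_p[[x]]$.
These curves are the ends of the tree, and the vertices of level $l$ are the classes of $f$
modulo $x^{l+1}$. The subtree below the vertex $f\equiv\lambda x$ of level one is identified
with the whole tree by the strict transform $f\mapsto f/x-\lambda$.
\end{remark}

\subsection{Proof of the theorems}\label{sproofs}

\begin{proof}[Proof of Theorem \ref{tB}]
Item (2) is contained in Theorem \ref{tblow}.

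For item (1), let $G$ be open in $A$, and choose $n$ with $A^n\subseteq G$.
By Corollary \ref{cder}, the Frattini subgroup of $A^n$ is open, so $A^n$ and $G$ are finitely
generated. By Theorem \ref{tnormal}, $G$ is hereditarily just infinite.
A simple virtual endomorphism of $A^n$ is also a simple virtual endomorphism of $G$,
so $G$ is self-similar.

Camina \cite{Cam} proved that every countably based pro-$p$ group embeds as a closed subgroup
in the Nottingham group $A_1^1$. The latter embeds in $A$ by acting on the first variable.
If $B$ is a countably based pro-$p$ group then so is the product of countably many copies of $B$.
Embed this product in $A$. The open subgroup $G$ contains all but finitely many of the factors,
so it contains a copy of $B$.

In particular, $G$ has finite $p$-subgroups of arbitrarily large derived length.
For any field $F$, a finite $p$-subgroup of $GL_k(F)$ is conjugate over the algebraic closure of
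$F$ to a group of unitriangular matrices or of monomial matrices, according to whether the
characteristic is $p$ or not. Its derived length is therefore bounded in terms of $k$.
Hence no open subgroup of $A$ is linear over a field. By \cite{JZ}, a just infinite pro-$p$ group
that is linear over a commutative profinite ring is linear over $\Z_p$ or $\F_p[[t]]$.
Applying this to $A^n$, we see that $G$ is not linear over such a ring either.

For item (3), it suffices to recover $d$ from an arbitrary open subgroup $V$ of $A^1$.
If $A^n\subseteq V$ then Corollary \ref{cder} and induction give
\[
A^{2^i(n+c)-c}\subseteq V^{(i)}\subseteq A^{2^i}\qquad(i\ges0).
\]
Counting monomials, we find that $\log_p[A^1:A^j]=d\left(\binom{j+d}{d}-d-1\right)$,
a polynomial of degree $d$ in $j$. Therefore
\[
d=\lim_{i\to\infty}\frac1i\,\log_2\log_p[V:V^{(i)}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
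Take $d=2$. The group $G$ is conjugate to $P$, which is open in $A$.
Item (2) follows from Theorem \ref{tblow}, and the other items from Theorem \ref{tB}(1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{tC} and Theorem \ref{tD}}\label{sCD}

For both the Nottingham group and $SL_1(D)$ we show that every virtual endomorphism leaves all
sufficiently deep congruence subgroups invariant.

\subsection{The case of one variable}

In this subsection $d=1$, and we keep the notation $A=A_1$ and $A^n=A_1^n$.
Each quotient $A^j/A^{j+1}$ has order $p$. An element of $A^j\setminus A^{j+1}$ is said to have
depth $j$. The following lemma is a standard computation.

\begin{lemma}\label{lsand}
Assume that $p\ges3$. If a closed normal subgroup $N$ of $A^m$ contains an element of depth $j$
then $A^{j+2m+p}\subseteq N$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of depths of the nontrivial elements of $N$. We have
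$[x^{a+1}\partial,x^{b+1}\partial]=(b-a)x^{a+b+1}\partial$. So, by
Lemma \ref{lcalc}(\ref{c4}), if $a\in\Sigma$, $b\ges m$, and $b\not\equiv a$ modulo $p$,
then $a+b\in\Sigma$.

Choose $b$ with $m\les b<m+p$ and $b\not\equiv0,j$ modulo $p$. Then $j'=j+b$ belongs to $\Sigma$,
and $2j'\not\equiv2j$. Given $l\ges j+2m+p$, we can choose $a\in\{j,j'\}$ with
$l\not\equiv2a$. Since $l-a\ges m$, we get $l\in\Sigma$.
Thus $A^l\subseteq NA^{l+1}$ for all such $l$, and the lemma follows.
\end{proof}

We also need the following result of Ershov \cite{Ers}, combined with Klopsch's description
\cite{Klo} of the automorphisms of the Nottingham group: for $p\ges5$, every isomorphism between
open subgroups of $A^1$ coincides on some open subgroup with conjugation by an element of $A$.

\begin{proof}[Proof of Theorem \ref{tC}]
By Theorem \ref{tB}, only the case $d=1$ remains. Let $\varphi:H\to G$ be a virtual
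endomorphism. Since the Nottingham group is finitely generated, $H$ is open and $\varphi$ is
continuous. Choose $m$ such that $A^m\subseteq H$ and $B:=\varphi(A^m)\subseteq A^1$.
We show that $\varphi(A^n)\subseteq A^n$ for all large $n$, so that $\varphi$ is not simple.

First, assume that $B$ is open. Then the kernel of $\varphi$ on $A^m$ has infinite index,
so it is trivial by Lemma \ref{lsand}. Hence $\varphi$ coincides on an open subgroup with
conjugation by an element of $A$, and the assertion follows.

Second, assume that $B$ is not open. Since $B$ is closed, $[A^1:BA^n]\to\infty$ as $n\to\infty$.
The group $U_n=A^m\cap\varphi^{-1}(A^n)$ is open and normal in $A^m$.
Let $j_n$ be the least depth of a nontrivial element of $U_n$. Then
\[
p^{\,j_n-m}\les[A^m:U_n]=[BA^n:A^n]=\frac{p^{\,n-1}}{[A^1:BA^n]},
\]
so $n-j_n\to\infty$. For large $n$, Lemma \ref{lsand} gives
$A^n\subseteq A^{j_n+2m+p}\subseteq U_n$, as required.
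\end{proof}

\subsection{Algebraic groups in positive characteristic}

Let $K$ and $\mathbf{G}$ be as in Theorem \ref{tD}. We use the following known results.

\begin{enumerate}
\item[(R1)] A closed subgroup of $\mathbf{G}(K)$ that is normalized by an open subgroup is
central or open \cite{Rie}; see also \cite{CS}. It follows that compact open subgroups,
which are virtually pro-$p$, are finitely generated, and that all terms of their closed
derived series are open.

\item[(R2)] The group $\mathbf{G}$ is anisotropic if and only if it is isomorphic to
$\mathbf{SL}_1(D)$ for a central division $K$-algebra $D$ of degree at least $2$ \cite{BT}.

\item[(R3)] Let $\mathbf{H}$ be an absolutely simple adjoint group over a local field $F$, and let
$\Gamma$ be a compact Zariski dense subgroup of $\mathbf{H}(F)$. Then there are a local subfield
$E$ of $F$, an absolutely simple adjoint $E$-group $\mathbf{H}_0$ with simply connected cover
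$\widetilde{\mathbf{H}}_0$, and an isogeny $\mathbf{H}_0\times_EF\to\mathbf{H}$, such that
$\Gamma^{(1)}$ is the image of a compact open subgroup of $\widetilde{\mathbf{H}}_0(E)$
\cite[Theorem 0.2]{Pin}.

\item[(R4)] A topological isomorphism between compact open subgroups of absolutely almost simple
simply connected groups over local fields is induced by an isomorphism of algebraic groups over
an isomorphism of local fields \cite[Corollary 0.3]{Pin}.

\item[(R5)] An isogeny between absolutely simple adjoint groups of type $\mathsf{A}$ is a power of
the Frobenius isogeny followed by an isomorphism \cite[Section 1]{Pin}. For central simple
algebras $D_1$ and $D_2$, an isomorphism $\mathbf{PGL}_1(D_1)\to\mathbf{PGL}_1(D_2)$ is induced
by an isomorphism of algebras, or by an anti-isomorphism followed by inversion
\cite[Section 26]{KMRT}.
\end{enumerate}

\begin{lemma}\label{lrigid}
Let $D$ be a central division $K$-algebra of degree $n\ges2$, let $U$ be an open subgroup of
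$SL_1(D)$, and let $\varphi:U\to SL_1(D)$ be a homomorphism whose kernel is not open.
Then there is a ring embedding or anti-embedding $\iota:D\to D$ that extends a continuous
embedding $\sigma:K\to K$, such that $\varphi(g)=\iota(g)$, respectively
$\varphi(g)=\iota(g)^{-1}$, for all $g$ in an open subgroup of $U$.
\end{lemma}

\begin{proof}
We may replace $U$ by an open subgroup whenever convenient. So we may assume that $U$ meets the
center trivially. By (R1), every continuous homomorphism from $U$ to a Hausdorff group with
infinite image is then injective.

We begin with an observation. Let $\mathbf{H}$ be an absolutely simple adjoint group over a local
field $F$, and let $\rho:U\to\mathbf{H}(F)$ be continuous with Zariski dense image.
Apply (R3) to $\rho(U)$. The group $U^{(1)}$ is open, and the map
$\widetilde{\mathbf{H}}_0(E)\to\mathbf{H}(F)$ has finite kernel. Hence, on an open subgroup of
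$U$, the map $\rho$ lifts to an isomorphism onto a compact open subgroup of
$\widetilde{\mathbf{H}}_0(E)$. By (R4), there are a continuous embedding $\sigma:K\to F$ and an
isogeny
\begin{equation}\label{eisog}
\mathbf{PGL}_1(D\otimes_{K,\sigma}F)\to\mathbf{H}
\end{equation}
that induce $\rho$ on an open subgroup. In particular, $\dim\mathbf{H}=n^2-1$.

Now let $\mathbf{Z}$ be the Zariski closure of the image of $\varphi(U)$ in $\mathbf{PGL}_1(D)$.
After shrinking $U$, we may assume that $\mathbf{Z}$ is connected. It is not solvable, since $U$
embeds in it. So, over a finite extension $F$ of $K$, it has an absolutely simple adjoint
quotient. By the observation this quotient has dimension $n^2-1$, which forces
$\mathbf{Z}=\mathbf{PGL}_1(D)$.

We may therefore apply the observation with $F=K$ and $\mathbf{H}=\mathbf{PGL}_1(D)$.
By (R5), after composing $\sigma$ with a power of the Frobenius map of $K$, we may assume that
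\eqref{eisog} is an isomorphism. It then comes from an isomorphism or anti-isomorphism of
$K$-algebras $D\otimes_{K,\sigma}K\to D$. Let $\iota$ be its restriction to $D$.
Near the identity, $\varphi(g)$ agrees with $\iota(g)$, respectively $\iota(g)^{-1}$, up to a
factor in $K^*$. Both elements have reduced norm $1$, so the factor is an $n$-th root of unity.
It depends continuously on $g$, hence it equals $1$ on an open subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
First, assume that $\mathbf{G}$ is anisotropic. By (R2), $G$ is an open subgroup of some
$SL_1(D)$. Let $v$ be the valuation of $D$, and for $l\ges1$ let
\[
SL_1^l(D)=\{g\in SL_1(D):\ v(g-1)\ges l\}.
\]
These are nontrivial open normal subgroups of $SL_1(D)$, and they form a base of neighborhoods
of the identity. Let $\varphi$ be a virtual endomorphism of $G$. We claim that $SL_1^l(D)$ is
$\varphi$-invariant for large $l$. This is clear if the kernel of $\varphi$ is open.
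Otherwise, let $\iota$ and $\sigma$ be as in Lemma \ref{lrigid}. Since $\sigma$ is continuous,
we have $v\circ\sigma=ev$ on $K$ for some integer $e\ges1$. The valuation of $K$ extends uniquely
to $D$, so $v\circ\iota=ev$ on $D$. Thus $v(\varphi(g)-1)=e\,v(g-1)$ for all $g$ near the
identity, and the claim follows. Hence $G$ is not self-similar.

Second, assume that $\mathbf{G}$ is isotropic. As in \cite{WZ}, we use conjugation by an unbounded
element. Let $\lambda$ be a nontrivial cocharacter of $\mathbf{G}$ defined over $K$, and let
$t=\lambda(\pi)$, where $\pi$ is a uniformizer of $K$. Let $V$ be the group of $K$-points of the
unipotent radical of the parabolic subgroup attached to $\lambda^{-1}$. It is closed and not
discrete, and $t^{-j}ut^{j}\to1$ as $j\to\infty$, uniformly for $u$ in a compact subset of $V$.

Choose an open subgroup $H$ of $G\cap t^{-1}Gt$ that meets the center trivially, and define
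$\varphi:H\to G$ by $\varphi(g)=tgt^{-1}$. Assume that $N\neq1$ is a $\varphi$-invariant normal
subgroup of $G$. We may assume that $N$ is closed, and then it is open by (R1).
Choose $1\neq u\in N\cap V$. The elements $u_j=t^jut^{-j}$, $j\ges0$, all lie in the compact set
$N\cap V$. Hence $u=t^{-j}u_jt^j\to1$, a contradiction. Therefore $\varphi$ is simple.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
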